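\documentclass[11pt]{amsart}

\swapnumbers

\usepackage{amssymb,amsfonts}
\usepackage[mathscr]{eucal}
\usepackage{microtype}
\usepackage[matrix,arrow,cmtip]{xy}

\title{Isogeny complexes of finite flat group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator*{\holim}{holim}

\newcommand{\ra}{\rightarrow}
\newcommand{\len}[1]{\lvert#1\rvert}
\newcommand{\powser}[1]{[\![#1]\!]}
\newcommand{\dfn}{\textbf}
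\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\Isog}[1]{[{#1}\text{-}\mathrm{Isog}]}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{abstract}
We extend Rezk's vanishing theorem for modular isogeny complexes to every
finite flat commutative group scheme, over any base, whose geometric fibers
have no subquotient $\alpha_p\times\alpha_p$. The complex is split, and its
one cohomology group is a vector bundle of Steinberg rank on the locus where
the group is elementary. The vanishing theorem also holds with coefficients in
a smooth commutative group scheme, and has a form for coefficients in an
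algebraic stack. It fails for a deformation of $\alpha_p\times\alpha_p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a finite abelian group of order $N=\prod p^{e_p}>1$, and set
\[
r=\sum_p e_p,\qquad s(N)=\prod_p p^{e_p(e_p-1)/2}.
\]
We call $r$ the \dfn{length} of $H$, and say that $H$ is \dfn{elementary} if
it is killed by the product of the primes dividing $N$. The functions on chains
$0\subsetneq G_1\subsetneq\cdots\subsetneq G_q=H$ form a cochain complex, whose
cohomology lies in degree $q=r$. It is free of rank $s(N)$ if $H$ is
elementary, and is zero otherwise. This is a form of the Solomon--Tits theorem;
see \cite{Sol}, \cite{Bjo}, \cite[\S2]{Rez12}.

Rezk \cite{Rez12} proved a version for the moduli of chains of subgroups of an
elliptic curve, and his theorem on power operations \cite{Rez} gives one for
one-dimensional formal groups of any finite height. In these results the top of
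the chain runs over \emph{all} subgroups of order $p^r$, which makes the moduli
schemes flat.

In this paper we prove the theorem for an individual finite flat group scheme
$H$ over an arbitrary base. There is then no ambient group, and the schemes of
chains are usually not flat. Our only hypothesis is that they are finite. We
also allow nonlinear coefficients, such as units or vector bundles, in place of
functions. Both extensions give new information about elliptic curves.

\subsection{Narrow group schemes}

A \dfn{finite group} over a scheme $S$ will mean a finite locally free
commutative group scheme, and its \dfn{subgroups} are required to be finite
locally free. Length, and the property of being elementary, are defined as
above.

We say that a finite group is \dfn{narrow} if no geometric fiber of
characteristic $p>0$ has a subquotient isomorphic to $\alpha_p\times\alpha_p$.
Equivalently, each geometric fiber has only finitely many subgroups
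\eqref{lemma:narrow}. Examples include all \'etale groups, all finite subgroups
of smooth commutative group schemes or formal groups of dimension one (of any
height, finite or not), all finite subgroups of $g$-dimensional abelian schemes
whose fibers in characteristic $p$ have $p$-rank at least $g-1$, and the
Cartier duals of these.

\subsection{The complex of chains of subgroups}

Let $H$ be a finite group of order $N>1$ and length $r$ over $S=\Spec A$, and
put $I=\{1,\dots,r-1\}$. For $D\subseteq I$, let $X_D=X_D(H)$ be the
$S$-scheme whose $T$-points are the increasing chains $(H_d)_{d\in D}$ of
subgroups of $H_T$, with $H_d$ of length $d$. We always set $H_0=0$ and
$H_r=H_T$. The scheme $X_D$ is a finitely presented closed subscheme of a
product of Grassmannians, and $X_\varnothing=S$. Thus $H$ is narrow exactly
when all the $X_D$ are finite over $S$.

Write $R_D=R_D(H)$ for the ring of functions on $X_D$. Forgetting subgroups
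gives ring maps $R_D\ra R_{D'}$ for $D\subseteq D'$. Using these, define
\[
\cK^q(H)=\bigoplus_{\len{D}=q-1}R_D,\qquad
(\delta f)_{\{d_1<\cdots<d_q\}}=\sum_{i=1}^q(-1)^i
f_{\{d_1,\dots,\widehat{d_i},\dots,d_q\}}.
\]
This complex lies in degrees $1,\dots,r$. We write $\St(H)=H^r\cK^\bullet(H)$.

Let $S_\el=\Spec A/\fa_H$ be the closed subscheme of $S$ defined by the
condition that $H$ be elementary, and let $H_\el$ be the restriction of $H$ to
it. For narrow $H$, the formation of $R_D$, $\St(H)$ and $S_\el$ commutes with
base change.

\subsection{Main theorem}

\begin{thm}\label{main-thm}
Let $H$ be a narrow finite group of order $N>1$ and length $r$ over any
commutative ring $A$.
\begin{enumerate}
\item There are $A$-modules $P_C$ for $C\subseteq I$, and isomorphisms
$R_D\approx\bigoplus_{C\subseteq D}P_C$ which carry the maps $R_D\ra R_{D'}$ to
the inclusions of summands.
\item The complex $\cK^\bullet(H)$ is chain homotopy equivalent to $\St(H)$
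placed in degree $r$. Thus $H^j(\cK^\bullet(H)\otimes_AM)=0$ for all $j\neq r$
and all $A$-modules $M$.
\item The module $\St(H)$ is annihilated by $\fa_H$, and is locally free of
rank $s(N)$ over $A/\fa_H$.
\end{enumerate}
\end{thm}

Now let $G$ be a commutative group scheme or $p$-divisible group over $S$, and
suppose that its subgroups of order $N$ are classified by an affine scheme
$\Isog{N}$. The modular $N$-isogeny complex $\cK^\bullet_N(G/S)$, defined as in
\cite{Rez12}, is just $\cK^\bullet(H)$ for the universal subgroup $H$ over
$\Isog{N}$. So we have the following.

\begin{cor}\label{cor:ambient}
If the subgroups of order $N$ of the geometric fibers of $G$ are narrow, then
$H^j\cK_N^\bullet(G/S)=0$ for $j\neq r$, and $H^r\cK_N^\bullet(G/S)$ is a
vector bundle of rank $s(N)$ on the scheme of elementary subgroups of $G$ of
order $N$. The same is true after any affine base change $T\ra\Isog{N}$.
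\end{cor}

The main theorem of \cite{Rez12} is the case of an elliptic curve $G=E$ with
$N=p^r$, without the last sentence. Indeed, $H^r$ is then a summand of a finite
locally free $A$-module. There are no elementary subgroups if $r\geq3$. If
$r=2$ the only one is $E[p]$, whence
$H^2\approx\St(E[p])=\Cok[A\ra\cO(\Isog{p})]$. Note that the base changes in
\eqref{cor:ambient} are not controlled by flatness: a group of order $p^2$ may
have either $1$ or $p+1$ subgroups of order $p$.

\subsection{Nonlinear coefficients}\label{subsec:nonlinear}

For a commutative $S$-group scheme $M$, define $\cK^\bullet(H;M)$ by using the
groups $M(X_D)$ in place of the $R_D$. Thus
$\cK^\bullet(H)=\cK^\bullet(H;\G_a)$.

\begin{thm}\label{thm:groups}
Let $H$ be narrow of length $r\geq1$ over a strictly henselian local ring $A$,
and let $M$ be a smooth commutative group scheme of finite presentation over
$A$. Then $H^j\cK^\bullet(H;M)=0$ for $j\neq r$, and restriction gives an
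isomorphism $H^r\cK^\bullet(H;M)\ra H^r\cK^\bullet(H_\el;M)$.
\end{thm}

Over a general base, this is a statement about a complex of \'etale sheaves.
There is also a nonabelian statement, which is global. Fix a finitely generated
ring $A_0$ and $n\geq0$. A functor $Y$ from $A_0$-algebras to $n$-truncated
spaces will be called an \dfn{Artin functor} if
\begin{enumerate}
\item[(a)] $Y$ is an \'etale sheaf and preserves filtered colimits;
\item[(b)] $Y$ takes $B_1\times_{B_0}B_2$ to a homotopy fiber product whenever
the $B_i$ are finite algebras over an artinian local ring and $B_2\ra B_0$ is
surjective with nilpotent kernel;
\item[(c)] $Y(B)\approx\holim_i Y(B/\fm^i)$ for every complete noetherian local
ring $(B,\fm)$.
\end{enumerate}
Every scheme, algebraic stack, or algebraic $n$-stack which is locally of finite
presentation over $A_0$ has these properties; see
\cite[Artin's Axioms]{Stacks} and \cite[Thm.\ 7.1.6]{Lur}. We write
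$Y(\Spec B)=Y(B)$. Recall that a map of spaces is $m$-truncated if its homotopy
fibers are, and that for $m\leq-2$ this means that it is an equivalence.

\begin{thm}\label{thm:stacks}
Let $H$ be narrow of length $r\geq2$ over an $A_0$-algebra $A$, and let $Y$ be
an $n$-truncated Artin functor. Then the square
\[\xymatrix{
{Y(S)}\ar[r]^-{\Phi}\ar[d] & {\holim_{D\neq\varnothing}Y(X_D(H))}\ar[d]\\
{Y(S_\el)}\ar[r] & {\holim_{D\neq\varnothing}Y(X_D(H_\el))}
}\]
is homotopy cartesian, and $\Phi$ is $(n-r+1)$-truncated. In particular, $\Phi$
is an equivalence if $S_\el$ is empty, or if $r\geq n+3$.
\end{thm}

For instance, when $r\geq4$, a vector bundle on $S$ is the same thing as a
compatible system of vector bundles on the $X_D$ with $D\neq\varnothing$. For an
elliptic curve, in the notation of \cite{Rez12}, the scheme $\Isog{p^3}$ is the
pushout of
\[
\Isog{p^2,p}\longleftarrow\Isog{p,p,p}\longrightarrow\Isog{p,p^2}
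\]
with respect to maps into any such $Y$. The bound $r\geq n+3$ is the best
possible, as one sees by mapping the building of $(\Z/p)^r$ to the constant
stack $K(\Z/2,r-2)$.

\subsection{Necessity of the hypothesis}

One would like to have the vanishing theorem for all finite groups. It is false
in the smallest case that we have excluded.

\begin{prop}
Let $k$ be a field of characteristic $p$, let $A=k[a,b]/(a^2,b^2)$, and let
$H\subset\G_a^2$ be the deformation of $\alpha_p\times\alpha_p$ defined by
$x^p=ay$, $y^p=bx$. Then $H$ has length $2$, but $H^1\cK^\bullet(H)\neq0$.
\end{prop}
\begin{proof}
We show that $ab$ is in the kernel of $A\ra R_{\{1\}}$. Let $B$ be a local
$A$-algebra and $L\subset H_B$ a subgroup of order $p$. One of the two
coordinates maps the closed fiber of $L$ isomorphically to $\alpha_p$; by
symmetry, suppose it is $x$. Then $1,x,\dots,x^{p-1}$ is a basis of $\cO(L)$.
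The function $y|_L$ is an additive polynomial in $x$ of degree less than $p$,
so $y=tx$ with $t\in B$. On $L$ we now have $bx=y^p=t^px^p=at^{p+1}x$. Hence
$b=at^{p+1}$, and $ab=0$ in $B$.
\end{proof}

Consequently, among classes of finite groups over algebraically closed fields
which are closed under subquotients, the narrow groups form the largest one for
which the vanishing theorem holds in all families.

\subsection{Outline of the proof}

In \S\ref{sec:reduction} we reduce \eqref{main-thm} to a statement
\eqref{prop:key} over artinian rings, which says among other things that the
rings $R_D$ admit a kind of shelling. This is proved in three steps.
\begin{enumerate}
\item[(A)] For subgroups of a Lubin--Tate group we construct integral transfer
maps $R_{D'}\ra R_D$. Their matrices on the generic fiber satisfy the relations
of the $0$-Hecke algebra modulo $p$, and this forces a splitting
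(\S\ref{sec:LT}).
\item[(B)] Every deformation of $\alpha_{p^r}$ is such a subgroup. We reach all
connected groups with one-dimensional Lie algebra by degenerating them to
$\alpha_{p^r}$; the degeneration also produces the shelling
(\S\ref{sec:monogenic}).
\item[(C)] We remove \'etale and multiplicative parts by a lexicographic
filtration and Cartier duality (\S\ref{sec:general}).
\end{enumerate}
In \S\ref{sec:nonlinear} we use the shelling to prove \eqref{thm:groups} and
\eqref{thm:stacks}.

\subsection{Relation to earlier work}

The complex of chains of subgroups of a formal group goes back to Ando, Hopkins
and Strickland; see \cite[\S14]{Str}. The proof in \cite{Rez12} rests on
explicit equations at a supersingular point. The proof in \cite{Rez} is
topological, and uses the theorem of Arone, Dwyer and Lesh \cite{ADL} on
partition complexes. We do not use these theorems, but we do use Strickland's
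flatness theorem \cite{Str}.

The idea of splitting a complex of this kind by means of transfers is familiar
from the work of Kuhn and Priddy \cite{KP} and of Webb \cite{Web}, and transfers
are also central to \cite{ADL}. The facts we need about $0$-Hecke algebras are
due to Norton \cite{Nor}. Our shellings are modeled on those of Bj\"orner
\cite{Bjo}, and the filtration of \S\ref{sec:general} resembles the monomial
filtration in \cite[\S4]{Rez12}.

\section{Reduction to an artinian base}\label{sec:reduction}

\subsection{Narrow groups over a field}

We say that a finite group over a local ring with residue field $k$ of
characteristic $p$ is \dfn{monogenic} if the function ring of its closed fiber
has the form $k[x]/(x^{p^r})$. Recall that over an algebraically closed field of
characteristic $p$, a finite group is functorially the product of an \'etale
group, a connected group with \'etale dual, and a \emph{local-local} group (one
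which is connected and has connected dual).

\begin{lemma}\label{lemma:narrow}
For a finite group $H$ over an algebraically closed field of characteristic $p$,
the following are equivalent.
\begin{enumerate}
\item $H$ is narrow.
\item Either the local-local part of $H$ or its dual is monogenic.
\item $H$ has only finitely many subgroups.
\end{enumerate}
\end{lemma}
\begin{proof}
The product decomposition shows that (2) implies (3), and (3) implies (1) since
$\alpha_p\times\alpha_p$ has infinitely many subgroups. Assume (1). We may
suppose $H$ is local-local and nonzero. Let $L,L'\subseteq H$ be the kernels of
Frobenius and Verschiebung. One contains the other, since otherwise
$(L+L')/(L\cap L')$ is a product of two nonzero local-local groups and so
contains $\alpha_p\times\alpha_p$. The smaller one is killed by both operators,
so it is a power of $\alpha_p$, and hence is $\alpha_p$. If $L$ has order $p$
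then $H$ is monogenic. If $L'$ has order $p$ then so does the cokernel of
Verschiebung, and the dual of $H$ is monogenic.
\end{proof}

For any finite group $H/S$, the locus in $S$ over which $H$ is narrow is the
locus over which the proper schemes $X_D$ have finite fibers, so it is open. It
follows that a narrow group over a ring $A$ comes from a narrow group over a
finitely generated subring.

\subsection{Split cubes}\label{subsec:split}

Let $I$ be a finite set. A \dfn{cube} is a covariant functor $D\mapsto M_D$ on
the subsets of $I$. A cube of abelian groups is a \dfn{cell of type $C$} if
$M_D=0$ for $D\not\supseteq C$, and $M_D\ra M_{D'}$ is bijective for
$C\subseteq D\subseteq D'$. Any cube of abelian groups has a total complex,
defined like $\cK^\bullet$. This complex is contractible if for some $i$ all
the maps $M_D\ra M_{D\cup\{i\}}$ are bijective. In particular it is
contractible for a cell of type $C\neq I$. For a cell of type $I$ it is
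concentrated in the top degree.

A cube of modules over a ring is \dfn{split} if it is a direct sum of cells.
Thus \eqref{main-thm}(1) says that $R(H)$ is a split cube of $A$-modules, and
this implies \eqref{main-thm}(2). Additive functors preserve split cubes, and an
external tensor product of split cubes is split.

The \dfn{latching maps} of a cube are the maps
\[
L_DM=\operatorname*{colim}_{C\subsetneq D}M_C\ra M_D.
\]
A cube is split if and only if all its latching maps are split injective.
Indeed, if we choose complements $P_D$ to their images, then induction on $D$
gives $L_DM\approx\bigoplus_{C\subsetneq D}P_C$ and
$M_D\approx\bigoplus_{C\subseteq D}P_C$; the converse is clear. It follows that
a direct summand of a split cube is split.

\subsection{Shellings}

Let $R$ be a cube of commutative rings. An \dfn{$R$-module} is a cube $M$ with
compatible $R_D$-module structures on the $M_D$. It is \dfn{shellable} if it
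has a finite filtration \emph{by $R$-submodules} whose successive quotients are
cells. The latching maps of a shellable module are injective. For this holds for
cells, and is preserved by extensions because $L_D$ is right exact.

\begin{prop}\label{prop:key}
Let $A$ be an artinian local ring with algebraically closed residue field of
positive characteristic, and let $H$ be a narrow group of order $N>1$ over $A$.
\begin{enumerate}
\item For every ideal $\fa\subseteq A$, the $R(H)$-module $\fa R(H)$ is
shellable.
\item $\St(H)$ is a free $A/\fa_H$-module of rank $s(N)$.
\end{enumerate}
\end{prop}

The proof is completed in \S\ref{sec:general}.

\begin{proof}[Proof of \eqref{main-thm} using \eqref{prop:key}]
We may assume that $A$ is finitely generated. Let $\fm$ be a maximal ideal and
let $A'$ be the strict henselization of $A/\fm^i$. This is faithfully flat over
$A/\fm^i$, and is a ring of the kind considered in \eqref{prop:key}. So is the
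square-zero extension $A'\oplus(M\otimes_AA')$, for any finite $A/\fm^i$-module
$M$. Latching maps commute with base change, so \eqref{prop:key}(1) for this
extension shows that
\[
L_DR\otimes_AM\ra R_D\otimes_AM
\]
is injective. By Krull's intersection theorem, the same is then true for every
finite $A$-module $M$. Thus $L_DR\ra R_D$ is pure. Its cokernel is finitely
presented, so it is split injective. This proves (1) and (2).

By \eqref{prop:key}(2) for $A'$, the module $\St(H)/\fm^i\St(H)$ is free of rank
$s(N)$ over $A/(\fa_H+\fm^i)$, for all $\fm$ and $i$. Statement (3) follows from
Krull's theorem and the local criterion for flatness.
\end{proof}

\section{Lubin--Tate groups, transfers, and the $0$-Hecke algebra}\label{sec:LT}

From here to the end of \S\ref{sec:general}, $k$ is an algebraically closed
field of characteristic $p$. Formal groups are commutative and one-dimensional.
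In this section we prove the following.

\begin{prop}\label{prop:LT}
Let $B$ be a complete noetherian local ring with residue field $k$, and let $G$
be a formal group over $B$ whose closed fiber has finite height $h$. Let
$H\subset G$ be a subgroup of order $p^r>1$. Then $R(H)$ is a split cube of
$B$-modules, and $\St(H)$ is a free $B/\fa_H$-module of rank $s(p^r)$.
\end{prop}

\subsection{The universal example}

Strickland's theorem \cite[\S10]{Str} says that the subgroups of order $p^m$ in
such a $G$ are classified by a finite free local $B$-algebra, whose rank is the
number of subgroups of order $p^m$ in $(\Q_p/\Z_p)^h$. A finite group is killed
by its order \cite[\S1]{TO}, so this algebra is the function ring of the finite
$B$-scheme of subgroups of order $p^m$ in $G[p^m]$. In that sense it classifies
subgroups over arbitrary $B$-algebras.

Let $\Lambda=\mathbb{W}k\powser{u_1,\dots,u_{h-1}}$, and for the moment let $G$
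be the universal deformation over $\Lambda$ \cite{LT}. Let $U$ be the
$\Lambda$-algebra which classifies subgroups of order $p^r$, and let $U_D$ be
the ring $R_D$ of the universal subgroup. Thus $U_\varnothing=U$. Applying
Strickland's theorem to successive quotients of $G$, we see that each $U_D$ is
finite and free over $\Lambda$. It becomes \'etale after inverting $p$. If
$\Omega$ is an algebraic closure of the fraction field of $\Lambda$, then
\[
U_D\subset U_D\otimes_\Lambda\Omega=\Fun(\Sigma_D,\Omega),
\]
where $\Sigma_D$ is the set of chains $(H_d)_{d\in D\cup\{r\}}$ in
$(\Q_p/\Z_p)^h$ with $\len{H_d}=p^d$.

\subsection{Transfers}

For $D\subseteq D'$, let $\tau\colon U_{D'}[1/p]\ra U_D[1/p]$ be the trace of
the finite \'etale map $U_D[1/p]\ra U_{D'}[1/p]$. It is $U$-linear, and over
$\Omega$ it is summation along the fibers of $\Sigma_{D'}\ra\Sigma_D$.

\begin{lemma}\label{lemma:transfer}
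We have $\tau(U_{D'})\subseteq U_D$.
\end{lemma}
\begin{proof}
Both modules are free over $\Lambda=\Lambda[1/p]\cap\Lambda_{(p)}$. So it is
enough to check the claim after base change to a complete discrete valuation
ring $V$ which is faithfully flat over $\Lambda_{(p)}$ and has algebraically
closed residue field. The connected part of the $p$-divisible group
$G[p^\infty]_V$ has height and dimension one, so it is $\mu_{p^\infty}$. The
\'etale quotient is constant. Write $\overline{H}_d$ for the image of $H_d$ in
this quotient.

The scheme $\Spec(U_D\otimes_\Lambda V)$ is a disjoint union of pieces, indexed
by the chains $(\overline{H}_d)$; such a chain also determines the orders of the
connected parts. We build a piece by choosing one subgroup at a time. Let $d<d'$
be consecutive in $D\cup\{0,r\}$, and suppose $H_d$ has been chosen. The
connected part of $H_{d'}/H_d$ is a prescribed subgroup $\mu_{p^a}$ of $G/H_d$.
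To choose $H_{d'}$ is then to lift $P=\overline{H}_{d'}/\overline{H}_d$ to a
subgroup of $(G/H_d)/\mu_{p^a}$. Since $\mu_{p^\infty}$ is divisible as an fppf
sheaf, these lifts form a torsor under the diagonalizable group
$\Hom(P,\mu_{p^\infty})$.

The function ring of such a torsor is $P$-graded, with invertible homogeneous
parts on which multiplication is an isomorphism. If $\epsilon$ is the projection
to degree $0$, then $(x,y)\mapsto\epsilon(xy)$ is a perfect pairing, and the
trace is $\len{P}\,\epsilon$. Composing along the tower, we find that the trace
pairing of our piece over $V$ is $\len{\overline{H}_r}$ times a perfect pairing.

Thus the lattice dual to $U_D\otimes V$ under the trace pairing is
$\nu^{-1}(U_D\otimes V)$, where $\nu$ is the locally constant function
$\len{\overline{H}_r}$. This function lies in $U\otimes V$ and does not depend
on $D$. The map $\tau$ is adjoint to $U_D\otimes V\ra U_{D'}\otimes V$, so it
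carries $\nu^{-1}(U_{D'}\otimes V)$ into $\nu^{-1}(U_D\otimes V)$. It commutes
with multiplication by $\nu$, and the claim follows.
\end{proof}

\subsection{The $0$-Hecke algebra}

Let $\cH$ be the $\F_p$-algebra generated by idempotents $\pi_i$, $i\in I$,
subject to the braid relations of the symmetric group $\mathfrak{S}_r$. It has a
basis $\pi_w$, $w\in\mathfrak{S}_r$, obtained by multiplying out reduced words
in the transpositions $s_i$. We have $\pi_i\pi_w=\pi_{s_iw}$ if
$\ell(s_iw)>\ell(w)$, and $\pi_i\pi_w=\pi_w$ otherwise \cite{Nor}.

For $D\subseteq I$ put $\pi^D=\pi_w$, where $w$ is the longest element of the
subgroup generated by the $s_i$ with $i\notin D$. This is an idempotent. Its
image in any left $\cH$-module is the common fixed subspace of the $\pi_i$ with
$i\notin D$.

\begin{lemma}\label{lemma:hecke}
The cube of right ideals $D\mapsto\pi^D\cH$ is a split cube of right
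$\cH$-modules.
\end{lemma}
\begin{proof}
Let $C(w)=\{i\mid\ell(s_iw)>\ell(w)\}$. The ideal $\pi^D\cH$ has as a basis the
$\pi_w$ with $C(w)\subseteq D$. So the cube is split as a cube of vector spaces,
and its latching maps are injective.

Let $w_0$ be the longest element of $\mathfrak{S}_r$. If $x=\sum c_v\pi_v\neq0$
and $w$ has maximal length subject to $c_w\neq0$, then the coefficient of
$\pi_{w_0}$ in $x\pi_{w^{-1}w_0}$ is $c_w$. Hence $\cH$ is a Frobenius algebra,
and its projective modules are injective. Now argue by induction on $D$. If the
latching maps at all proper subsets of $D$ split, then the latching object at
$D$ is projective, so the latching map at $D$ splits too.
\end{proof}

\subsection{The splitting}

Let $\cA$ be the $\Z_p$-algebra of endomorphisms of
$\bigoplus_D\Fun(\Sigma_D,\Z_p)$ generated by the projections $1_D$ onto the
summands, together with the pullback and summation maps for all the
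$\Sigma_{D'}\ra\Sigma_D$. By \eqref{lemma:transfer}, $\cA$ acts $U$-linearly on
$\bigoplus_DU_D$. Left multiplication by the pullback maps makes
$D\mapsto1_D\cA$ a cube of projective right $\cA$-modules.

\begin{lemma}\label{lemma:A-split}
The cube $D\mapsto1_D\cA$ is split. Hence $D\mapsto U_D$ is a split cube of
$U$-modules.
\end{lemma}
\begin{proof}
The second statement follows from the first by tensoring over $\cA$ with
$\bigoplus_DU_D$.

Let $\overline{\cA}$ be the image of $\cA$ in the endomorphism ring of
$\bigoplus_D\Fun(\Sigma_D,\F_p)$. Let $\iota_D,\tau_D\in\overline{\cA}$ be
pullback and summation along $\Sigma_I\ra\Sigma_D$. In a nonzero finite abelian
$p$-group, the number of subgroups of order $p$ is congruent to $1$ modulo $p$.
The same is therefore true of the number of subgroups of index $p$, and of the
number of maximal chains. So $\tau_D\iota_D=1_D$, and $e^D=\iota_D\tau_D$ is an
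idempotent. Put $e_i=e^{I\smallsetminus\{i\}}$.

It is clear that $e_i$ and $e_j$ commute when $\len{i-j}>1$. Consider maximal
chains $(H_d)$ and $(H'_d)$ which agree outside $\{i,i+1\}$. The corresponding
matrix entry of $e_ie_{i+1}e_i$ is the number of subgroups of order $p$ in the
nonzero group $(H_{i+1}\cap H'_{i+1})/H_{i-1}$. That of $e_{i+1}e_ie_{i+1}$ is
the number of subgroups of index $p$ in the nonzero group $H_{i+2}/(H_i+H'_i)$.
Both equal $1$ in $\F_p$, and all other entries of both operators vanish. Thus
$\pi_i\mapsto e_i$ defines a homomorphism $\cH\ra1_I\overline{\cA}1_I$.

This homomorphism sends $\pi^D$ to $e^D$. To see this, note that any two maximal
chains with the same image in $\Sigma_D$ are connected by a sequence of changes
of a single term $H_i$ with $i\notin D$, as in the proof of the Jordan--H\"older
theorem. So the two idempotents have the same image in $\Fun(\Sigma_I,\F_p)$.
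Both have symmetric matrices; for $\pi^D$ this is because the $e_i$ are
symmetric and a longest element is an involution. Two symmetric idempotents $e$
and $f$ with the same image are equal, since $f=ef=(fe)^t=e$.

Left multiplication by $\iota_D$ now gives isomorphisms
\[
1_D\overline{\cA}\approx e^D\overline{\cA}\approx
\pi^D\cH\otimes_{\cH}1_I\overline{\cA},
\]
compatible with the maps of the cubes. By \eqref{lemma:hecke}, the cube
$D\mapsto1_D\overline{\cA}$ is split.

Finally, $\cA$ is finite over $\Z_p$ and the kernel of $\cA\ra\overline{\cA}$
consists of topologically nilpotent elements, so this kernel lies in the
Jacobson radical. A map between finitely generated projective $\cA$-modules is
therefore split injective as soon as it is so over $\overline{\cA}$. By
induction on $D$, the latching objects of $D\mapsto1_D\cA$ are finitely
generated projective, and the latching maps split.
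\end{proof}

\begin{proof}[Proof of \eqref{prop:LT}]
The pair $H\subset G$ is pulled back from the universal example, so $R(H)$ is
split by \eqref{lemma:A-split}.

In the universal example $\St(H)$ is a summand of $U_I$, and so is free over
$\Lambda$. The module $\St(H)\otimes_\Lambda\Omega$ is supported on the
elementary subgroups, by the combinatorial theorem recalled in the introduction.
Hence $\fa_H\St(H)=0$, and this persists under base change.

It remains to compute $\St(H)$ when $pH=0$. By averaging, choose a coordinate
$x$ on $G$ with $[\zeta](x)=\zeta x$ for every $(p-1)$st root of unity
$\zeta\in\Z_p$. Each finite subgroup $L$ is stable under these automorphisms,
so the monic polynomial which defines it has the form $x\,g_L(x^{p-1})$. For $L$
of order $p$ it is $x(x^{p-1}-a)$, and then $L\subseteq L'$ if and only if
$g_{L'}(a)=0$. Thus the scheme of subgroups of order $p$ in $G$ is a closed
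subscheme of $\Spec B[a]/(g_{G[p]}(a))$. Both schemes are finite and free of
rank $(p^h-1)/(p-1)$, so they are equal. Since $g_H$ divides $g_{G[p]}$, the
subgroups of order $p$ in $H$ are classified by $B[a]/(g_H(a))$, which is free
of rank $(p^r-1)/(p-1)$.

Repeating this for subquotients of $H$, we see that each map $X_I\ra X_D$ is
finite locally free, of the same degree as for the constant group $(\Z/p)^r$.
Therefore each $R_D$ is free over $B$, of the same rank as for $(\Z/p)^r$. The
summand $\St(H)$ is then free as well, and comparison of Euler characteristics
shows that its rank is $s(p^r)$.
\end{proof}

\section{The proof of the theorem for monogenic groups}\label{sec:monogenic}

\subsection{Deformations of $\alpha_{p^r}$}

Put $N=p^r$. By a \dfn{cocycle} we mean a function $c(x,y)$ satisfying
\[
c(x,0)=0,\qquad c(x,y)=c(y,x),\qquad c(x,y)+c(x+y,z)=c(y,z)+c(x,y+z).
\]

\begin{lemma}\label{lemma:cocycle}
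Every cocycle in $k[x,y]/(x^N,y^N)$ is the image of a cocycle in $k[x,y]$.
\end{lemma}
\begin{proof}
This is clear for coboundaries $g(x+y)-g(x)-g(y)$. The linear dual of
$\cO(\alpha_N)$ is the algebra $Q=k[t_0,\dots,t_{r-1}]/(t_0^p,\dots,t_{r-1}^p)$.
Viewed as bilinear forms on $Q$, cocycles modulo coboundaries classify
commutative square-zero $k$-algebra extensions of $Q$ by $k$. Since $Q$ has a
presentation with $r$ relations, this space has dimension at most $r$. The
polynomial cocycles $\bigl((x+y)^{p^i}-x^{p^i}-y^{p^i}\bigr)/p$, for
$1\leq i\leq r$, give $r$ independent classes. Indeed, they are nonzero and
homogeneous of distinct degrees, and there are no nonzero coboundaries in those
degrees.
\end{proof}

\begin{lemma}\label{lemma:embed}
Let $B$ be a complete noetherian local ring with residue field $k$, and $H$ a
finite group over $B$ with closed fiber $\alpha_N$. Then $H$ is a subgroup of a
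formal group over $B$ whose closed fiber has height $r+1$.
\end{lemma}
\begin{proof}
Choose $x$ in the augmentation ideal of $\cO(H)$ lifting the standard coordinate
of $\alpha_N$. It generates $\cO(H)$. We look for a formal group law $F$ such
that the coproduct is $\Delta x=F(x,y)$ in $\cO(H\times H)$. Over $k$ we take
the Honda law $F_0$ of height $r+1$. This works because $F_0\equiv x+y$ modulo
terms of degree $pN$, and $pN\geq2N$.

By successive approximation, it is enough to lift a solution from $B/\fb$ to
$B$, where $B$ is artinian and $\fb$ is killed by the maximal ideal. By Lazard's
theorem \cite{Laz} the given law lifts to some law $F$ over $B$. Write
\[
\Delta x=F(x,y)+c(x,y),\qquad c\in\fb\otimes_kk[x,y]/(x^N,y^N).
\]
Compare the unit, commutativity and associativity identities for $\Delta$ and
$F$. Any factor multiplying an element of $\fb$ may be reduced to $k$, where $F$
is additive up to degree $pN$. We find that $c$ is a cocycle. By
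\eqref{lemma:cocycle} it is the image of a cocycle $\wt{c}\in\fb[x,y]$.

The same computation shows that $F+\wt{c}$ satisfies the axioms of a formal
group law modulo terms of degree $pN$. The Lazard ring is a polynomial algebra
over the ring which classifies such truncated laws \cite{Laz}. So there is a
formal group law $F'$ which agrees with $F$ modulo $\fb$, and with $F+\wt{c}$
modulo terms of degree $pN$. The series $F'-F-\wt{c}$ has coefficients in $\fb$
and order at least $2N$, so it vanishes on $H\times H$. Thus $\Delta x=F'(x,y)$.
\end{proof}

\subsection{Degeneration}

For the induction in the next section we need to treat several groups at once.
Given a list $\underline{H}=(H^{(1)},\dots,H^{(t)})$ of nonzero narrow groups
over $A$, put
\[
R(\underline{H})=R(H^{(1)})\otimes_A\cdots\otimes_AR(H^{(t)}).
\]
This is a cube of rings, whose index set is the disjoint union of the index sets
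of the factors.

\begin{prop}\label{prop:monogenic}
Let $(A,\fm)$ be an artinian local ring with residue field $k$, and let
$\underline{H}$ be a list of nonzero monogenic groups over $A$. Then
$\fa R(\underline{H})$ is shellable for every ideal $\fa\subseteq A$, and
\eqref{prop:key}(2) holds for each member of the list.
\end{prop}
\begin{proof}
Choose an integer $n\geq1$ at least as large as the order of every member, and
set
\[
\wt{A}=A[\lambda,\fm\lambda^{-n}]\subset A[\lambda^{\pm1}].
\]
This is a noetherian ring whose reduction is $k[\lambda]$. The quotient
$\wt{A}/\lambda$ is an artinian local $k$-algebra with residue field $k$. Let
$\fn$ be the maximal ideal containing $\lambda$, and $B$ the completion of
$\wt{A}$ at $\fn$.

Let $H$ be a member of the list, of order $N$. Write $\cO(H)=A[x]/(f)$, with
$x$ in the augmentation ideal and $f$ monic, $f\equiv x^N\bmod\fm$. Put
$z=x/\lambda$. The polynomial $\lambda^{-N}f(\lambda z)$ has coefficients in
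$\wt{A}$ and reduces to $z^N$ modulo $\fn$. The coproduct has the form
\[
\Delta z=z\otimes1+1\otimes z+\sum_{i,j\geq1}c_{ij}\lambda^{i+j-1}z^i\otimes z^j,
\qquad c_{ij}\in A,
\]
and the antipode likewise has coefficients in $A[\lambda]$. So
$\wt{A}[z]/(\lambda^{-N}f(\lambda z))$ defines a finite group $\wt{H}$ over
$\wt{A}$. It is narrow, it agrees with $H$ over $A[\lambda^{\pm1}]$, and its
fiber at $\fn$ is $\alpha_N$. By \eqref{lemma:embed}, \eqref{prop:LT} applies
to $\wt{H}_B$.

In particular, by faithfully flat descent, $\St(\wt{H})_{\fn}$ is a free
$(\wt{A}/\fa_{\wt{H}})_{\fn}$-module of rank $s(N)$. Localize further at the
minimal prime of $\wt{A}$. The resulting ring is a localization of
$A[\lambda^{\pm1}]$ which is faithfully flat over $A$. Descending again gives
\eqref{prop:key}(2) for $H$.

Now write $R=R(\underline{H})$, and let $\wt{R}$ be the corresponding cube for
the groups $\wt{H}$. Then $\wt{R}[1/\lambda]=R[\lambda^{\pm1}]$, and
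$\wt{R}\otimes_{\wt{A}}B$ is a split cube of $B$-modules. For an
$\wt{A}$-module $M$, let $M'$ be its image in $M[1/\lambda]$, and put
\[
\Theta(M)=\fa M'/\lambda\fa M'.
\]
This is an additive functor with values in $\wt{A}/\lambda$-modules. Since $B$
is flat over $\wt{A}$ and $B/\lambda=\wt{A}/\lambda$, we have
$\Theta(M)\approx\Theta(M\otimes_{\wt{A}}B)$. Therefore $\Theta(\wt{R})$ is a
split cube of $k$-vector spaces.

We compute this cube. Each subgroup in the universal chains over $R_D$ is
defined by a monic polynomial $x^m+b_1x^{m-1}+\cdots+b_m$, and all these
coefficients together generate $R_D$ over $A$. The ring $R_D$ is local and the
$b_j$ lie in its maximal ideal, because the only possible equations over $k$ are
$x^m=0$. Likewise $\wt{R}_D$ is generated over $\wt{A}$ by the coefficients of
the monic equations in $z$, and their images in $R_D[\lambda^{\pm1}]$ are the
$b_j\lambda^{-j}$. Hence
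\[
\wt{R}_D'=A[\lambda,\ \fm\lambda^{-n},\ b_j\lambda^{-j}]
=\bigoplus_{i\in\Z}(F^iR_D)\lambda^{-i}
\]
for a decreasing multiplicative filtration $F^iR$, natural in $D$. Here
$F^iR_D=R_D$ for $i\leq0$, the ideal $F^1R_D$ is the maximal ideal, and
$F^iR_D=0$ for large $i$. It follows that
\[
\Theta(\wt{R})\approx\bigoplus_{i\geq0}\fa F^iR/\fa F^{i+1}R.
\]
Each summand is therefore a direct sum of cells of $k$-vector spaces. The rings
$R_D$ act on it through $k$, so these cells are $R$-submodules. Thus the
filtration $\fa F^iR$ can be refined to a shelling of $\fa R$.
\end{proof}

\section{The proof of the theorem for narrow groups}\label{sec:general}

In this section $A$ is an artinian local ring with residue field $k$. Passing to
annihilators identifies the cube of a finite group with that of its Cartier
dual, up to reversal of the index set. So both parts of \eqref{prop:key} are
invariant under duality.

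\subsection{The filtration by words}\label{subsec:words}

Let $H$ be narrow, with identity component $H^0$ of length $n>0$ and \'etale
quotient $\overline{H}$ of length $m>0$. A \dfn{word} is a sequence
$w=w_1\cdots w_r$ consisting of $n$ letters $c$ and $m$ letters $e$. We order
words lexicographically, with $c<e$. Put
\[
T(w)=\{i\in I\mid w_i=w_{i+1}\},\qquad
\Des(w)=\{i\in I\mid w_iw_{i+1}=ec\}.
\]

We assign a word to each point of $X_D$. For each successive quotient of the
chain, write $c^ae^b$, where $a$ and $b$ are the lengths of its connected and
\'etale parts; then concatenate. As $X_D$ is artinian, this gives a
decomposition $X_D=\coprod_wX_D^w$ into open and closed subschemes. Evidently
$X_D^w$ is empty unless $D\supseteq\Des(w)$.

Let $Y_w=X^w_{I\smallsetminus T(w)}$. The successive quotients of the universal
chain over $Y_w$ form a list $\underline{H}^w$ of narrow groups. It has one
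member for each maximal run of equal letters in $w$, and that member is
connected or \'etale according to the letter. The cube
$R^w=R(\underline{H}^w)$ of $\cO(Y_w)$-algebras has index set $T(w)$.

\begin{lemma}\label{lemma:words}
The $R(H)$-module $R(H)$ has a filtration indexed by the words, whose terms are
direct factors of each ring $R_D$. The quotient belonging to $w$ is the cube
\[
D\mapsto\begin{cases}
R^w_{D\cap T(w)} & \text{if $D\supseteq\Des(w)$,}\\
0 & \text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
Forgetting a subgroup has the effect of sorting a segment of the word into
increasing order. So for $D\subseteq D'$, the map $X_{D'}\ra X_D$ carries
$X_{D'}^w$ into some $X_D^v$ with $v\leq w$, and $v=w$ if $D\supseteq\Des(w)$.
The functions which vanish on all $X_D^v$ with $v<w$ therefore form an
$R(H)$-submodule. The quotients of this filtration are the cubes
$D\mapsto\cO(X_D^w)$.

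Suppose $D\supseteq\Des(w)$. Over an artinian base, a finite group has exactly
one subgroup which is connected and has \'etale quotient. So a chain in $X_D^w$
extends uniquely to a chain with the same word which has terms at all positions
where $w_iw_{i+1}=ce$. The extended chain amounts to a point of $Y_w$ together
with chains in the members of $\underline{H}^w$, at the positions $D\cap T(w)$.
Thus $\cO(X_D^w)\approx R^w_{D\cap T(w)}$, naturally in $D$.
\end{proof}

\begin{proof}[Proof of \eqref{prop:key}(1)]
We show that $\fa R(\underline{H})$ is shellable for all $A$, $\fa$, and lists
$\underline{H}$ of nonzero narrow groups, by induction on the size of the index
set. Members of length $1$ contribute nothing and may be discarded.

If all members are local-local, then by \eqref{lemma:narrow} we can make them all
monogenic by dualizing some of them, and \eqref{prop:monogenic} applies.
Otherwise, after dualizing if necessary, some member $H$ is not connected. Write
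$R(\underline{H})=R(H)\otimes_AR'$, where $R'$ is the cube of the other members.

Suppose $H$ is \'etale, and hence constant. Its lattice of subgroups is modular,
so the simplicial complex of chains of nonzero proper subgroups is shellable in
the usual sense \cite[\S3]{Bjo}. That is, the maximal chains can be ordered so
that the subchains of any one of them which lie in no earlier one are exactly
those containing a certain subchain. The functions which vanish on the subchains
of the first $j$ maximal chains, for varying $j$, give a filtration of $R(H)$ by
termwise direct factors. Its quotients are cells with value $A$. So
$\fa R(\underline{H})$ is filtered by external tensor products of such cells with
$\fa R'$, and these are shellable by induction.

If $H$ is neither connected nor \'etale, use \eqref{lemma:words}. Because that
filtration is by termwise direct factors, we may tensor it with $R'$ and multiply
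it by $\fa$. The cube $R^w\otimes_AR'$ belongs to a list of narrow groups over
$\cO(Y_w)$, which is a finite product of artinian local rings with residue field
$k$. Its index set is smaller than the original one, since $w$ contains both
letters. By induction, $\fa(R^w\otimes_AR')$ is shellable. A shelling of it gives
a shelling of the quotient of $\fa R(\underline{H})$ belonging to $w$, in which
each cell of type $C$ is replaced by a cell of type $C\cup\Des(w)$.
\end{proof}

\begin{proof}[Proof of \eqref{prop:key}(2)]
For \'etale groups this is the combinatorial theorem. For local-local groups it
follows from \eqref{lemma:narrow}, duality and \eqref{prop:monogenic}. By duality
and induction on the length, it remains to treat $H$ as in
\S\ref{subsec:words}, assuming the result for $H^0$.

If $w_iw_{i+1}=ce$ for some $i$, then in the quotient belonging to $w$ in
\eqref{lemma:words}, all the maps $D\ra D\cup\{i\}$ induce bijections. So its
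total complex is acyclic. The only other word is $w=e^mc^n$. For this word,
$Y=Y_w$ is the scheme of splittings of $H\ra\overline{H}$, and
$\underline{H}^w=(\overline{H}_Y,H^0_Y)$. Taking top cohomology gives
\[
\St(H)\approx\cO(Y)\otimes_A\St(\overline{H})\otimes_A\St(H^0).
\]
If $\overline{H}$ is not elementary, this vanishes and $\fa_H=A$. Suppose then
that $\overline{H}$ is elementary, with $p$-primary part $(\Z/p)^t$. Over the
ring $\cO(Y)/\fa_{H^0}\cO(Y)$ the group $H\approx\overline{H}\times H^0$ is
elementary. So $\fa_H$ annihilates this ring, and hence annihilates $\St(H)$.

We may now replace $A$ by $A/\fa_H$. Then $H^0$ is killed by $p$, and
$H\ra\overline{H}$ splits locally in the fppf topology. Thus $Y$ is a torsor
under $\Hom(\overline{H},H^0)\approx(H^0)^t$, and $\cO(Y)$ is free of rank
$p^{nt}$. Therefore $\St(H)$ is free of rank
$p^{nt}\,s(\len{\overline{H}})\,s(p^n)=s(N)$.
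\end{proof}

This completes the proof of \eqref{main-thm}.

\section{The proof of the theorems with nonlinear coefficients}
\label{sec:nonlinear}

\subsection{Excision}\label{subsec:excision}

First let $A$ and $H$ be as in \eqref{prop:key}, and put $R=R(H)$. Both $\fa_HR$
and $R/\fa_HR=R(H_\el)$ are shellable. The total complex of a cell has
cohomology only in degree $r$. So the top cohomology of a shellable module has a
filtration whose quotients are the values of its cells of type $I$. By
\eqref{main-thm}, the top cohomology of $\fa_HR$ is $\fa_H\St(H)=0$. Thus no
nonzero cell of type $I$ occurs in a shelling of $\fa_HR$.

We obtain a finite sequence of surjections of cubes of rings
\begin{equation}\label{eq:tower}
R\ra\cdots\ra R(H_\el)\ra\cdots\ra0.
\end{equation}
The kernel of each step is a cell, and in the steps preceding $R(H_\el)$ it is a
cell of type different from $I$.

Consider a step $R'\ra R''$ whose kernel has type $C$. If $i\in I\smallsetminus C$
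and $i\notin D$, the vertical maps in
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
{R'_D}\ar[r]\ar[d] & {R'_{D\cup\{i\}}}\ar[d]\\
{R''_D}\ar[r] & {R''_{D\cup\{i\}}}
}}
\end{equation}
are surjective, and the top map is a bijection between their kernels. So this is
a pullback square of finite $A$-algebras. Any Artin functor takes it to a
homotopy pullback. Indeed, an idempotent in the common kernel splits off the same
factor from both upper rings, and once these factors are removed the kernel is
nilpotent, so that \S\ref{subsec:nonlinear}(b) applies.

\subsection{The artinian case}

We first prove \eqref{thm:groups} for such $A$. For each step of
\eqref{eq:tower}, the maps $M(R'_D)\ra M(R''_D)$ are surjective, because $M$ is
smooth and has a section. By \eqref{eq:square}, their kernels form a cell of
type $C$. So the kernel of $\cK^\bullet(H;M)\ra\cK^\bullet(H_\el;M)$ is filtered
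by acyclic complexes, and $\cK^\bullet(H_\el;M)$ is filtered by complexes which
have cohomology only in degree $r$. This is what we need.

For \eqref{thm:stacks}, write $\Phi(R')$ for the map
$Y(R'_\varnothing)\ra\holim_{D\neq\varnothing}Y(R'_D)$. Consider a step
$R'\ra R''$ of type $C\neq I$, and choose $i\notin C$. The map
$Y(R')\ra Y(R'')$, regarded as a cube of one higher dimension, is made up of the
homotopy cartesian squares obtained from \eqref{eq:square}. It is therefore
homotopy cartesian, which means that $\Phi(R')$ is the homotopy pullback of
$\Phi(R'')$. This proves the assertion about the square in \eqref{thm:stacks}.

We show that every $\Phi(R')$ is $(n-r+1)$-truncated by working backwards along
\eqref{eq:tower}. For the zero cube it is an equivalence, and we have dealt with
steps of type $C\neq I$. In a step of type $I$ only the last vertex changes. So
$\Phi(R'')=g\circ\Phi(R')$, where $g$ is the map between the homotopy limits.
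The poset of nonempty proper subsets of $I$ is a sphere of dimension $r-3$
(empty if $r=2$). Hence $g$ is a pullback of the $(r-2)$-fold iterated diagonal
of the $n$-truncated map $Y(R'_I)\ra Y(R''_I)$, and so is $(n-r+2)$-truncated.
Since $g\circ\Phi(R')$ is $(n-r+1)$-truncated, so is $\Phi(R')$.

\subsection{Approximation}

By a \dfn{test ring} of a finitely generated ring $B$, we mean the completion
$\widehat{B}$ of its strict henselization at a maximal ideal. We use Artin
approximation in the following form \cite{Art}, \cite{Pop}. If a set-valued
functor on $B$-algebras preserves filtered colimits and is nonempty on every test
ring of $B$, then it is nonempty on some \'etale cover of $B$. The artinian
quotients of a test ring are of the kind considered in \S\ref{subsec:excision}.

\begin{proof}[Proof of \eqref{thm:groups}]
Over a test ring $\widehat{B}$, each of the two complexes is the inverse limit of
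the corresponding complexes over the rings $\widehat{B}/\fm^i$, and the
transition maps are surjective. These complexes have cohomology only in degree
$r$, and no terms in higher degrees. The Milnor exact sequence shows that
cohomology commutes with the limit. So the theorem holds over test rings.

Now let $A$ be strictly henselian. Let $z\in\cK^j(H;M)$ be a cocycle; if $j=r$,
assume that its restriction to $S_\el$ is a coboundary. All of these data descend
to a finitely generated subring $B\subseteq A$, over which $H$ is narrow and $M$
is smooth. The equation $\delta y=z$ has a solution over every test ring of $B$.
So it has one over an \'etale cover of $B$, and hence over $A$. This proves the
vanishing statement and the injectivity of restriction. Finally,
$M(R_I)\ra M(R_I/\fa_HR_I)$ is surjective, since $M$ is smooth and $R_I$ is a
finite product of henselian local rings.
\end{proof}

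\begin{proof}[Proof of \eqref{thm:stacks}]
Filtered colimits commute with finite homotopy limits, so we may assume that $A$
is finitely generated. By base change, regard the four corners of the square as
functors on $A$-algebras. They are \'etale sheaves of $n$-truncated spaces, and
they preserve filtered colimits. By the artinian case and
\S\ref{subsec:nonlinear}(c), the theorem holds over each test ring of each
finitely generated $A$-algebra.

Each of the two assertions says that a certain map $\Psi$ between sheaves of this
kind is an equivalence. For the first, $\Psi$ is the map to the homotopy
pullback; for the second, it is an iterated diagonal of $\Phi$. A section of the
target of $\Psi$ is defined over some finitely generated $A$-algebra. Applying
approximation to $\pi_0$ of the homotopy fiber over this section, we see that it
lifts \'etale locally. Thus $\Psi$ is locally surjective. The same reasoning
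applies to all the iterated diagonals of $\Psi$. Since the sheaves are truncated,
$\Psi$ is an equivalence.
\end{proof}

\end{document}
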